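\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
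\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{Generalised BGP reflection functors\\over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff, Jasso and Walde proved that the two Grothendieck constructions of a
diagram indexed by a finite bipartite quiver have equivalent stable
representation theories. We determine all indexing $\infty$-categories for which
this is true.
\end{abstract}

\section*{Introduction}

The reflection functors of Bern\v{s}te\u{\i}n, Gel'fand and Ponomarev
\cite{BGP73} reverse the arrows at a source or sink of a quiver, and they induce
derived equivalences \cite{Hap87}. Ladkani \cite{Lad07} found reflection functors
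which reverse many arrows of a poset at once, while Groth and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS18} extended the classical ones to arbitrary
stable homotopy theories. The main theorem of Dyckerhoff, Jasso and Walde
\cite{DJW21} contains both results. It states that, if $B$ is a finite bipartite
quiver and $f$ is a $B$-shaped diagram of small $\infty$-categories, then the
covariant and contravariant Grothendieck constructions of $f$ satisfy
\[
  \Fun(\Gamma(f),\D)\simeq\Fun(\chi(f),\D)\tag{$*$}
\]
for every stable $\infty$-category $\D$.

Related equivalences are known for other bases. If $f$ is constant with value a
point, then $(*)$ compares $B$ with $B^\op$. Curry \cite{Cur18} constructed such a
Verdier duality for face posets of regular CW complexes. Aoki \cite{Aok23} lifted
it to spectra, and characterised by a Gorenstein* condition the finite posets for
which the global sections pairing induces an equivalence. Ayala, Mazel-Gee and
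Rozenblyum proved a reflection theorem for stratifications over down-finite
posets, see Theorem~F in \cite{AMR24}; there the gluing diagram is replaced by a
reflected one, which in general is a different diagram. A foliated form of
Verdier duality appears in \cite{DHST26}.

In this article we determine exactly when $(*)$ holds for all $f$
(Theorem~\ref{thm:main}). The base $B$ is an arbitrary small $\infty$-category, and
the equivalences are not assumed to be natural or of any particular form. The
answer has a local and a global part. Locally, $B$ must be directed with finitely
many objects in each slice, and its spaces of morphisms must satisfy Poincar\'e
duality relative to the decomposable morphisms, compatibly with composition.
Globally, there is a single obstruction, a map $|B|\to\mathrm{B}\Pic(\Sph)$. When it
vanishes we obtain natural reflection functors, given by an explicit formula. The
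theorem holds with any non-zero commutative ring spectrum in place of the sphere
spectrum $\Sph$.

Among quivers only bipartite ones qualify, but there are many further bases. They
include cubes, face posets of finite regular CW complexes, the semisimplicial
indexing category, and `Kronecker quivers' whose arrows form a closed framed
manifold. The global obstruction can vanish over $\ZZ$ without vanishing over
$\Sph$, even for a finite poset. This yields two ordinary small categories which
are derived equivalent over every ring, but not over the sphere spectrum.

In Section~\ref{sec:prelim} we express both sides of $(*)$ in terms of weights. In
Section~\ref{sec:main} we state and prove the classification, and then make it
explicit for quivers, posets and further examples.

\section{Preliminaries: lax limits and their weights}
\label{sec:prelim}

Throughout, $B$ is a small $\infty$-category and $R$ is a non-zero commutative
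(that is, $\mathbb{E}_\infty$) ring spectrum, for instance $\Sph$, $\ZZ$ or a field.
We write $\Mod$ for the $\infty$-category of $R$-modules and $\Pic(R)$ for the space
of invertible $R$-modules. An \emph{$R$-linear category} is an idempotent complete
stable $\infty$-category with an action of the perfect $R$-modules which is exact
in each variable; for $R=\Sph$ the action is no extra datum. Idempotent
completeness is removed in Corollary~\ref{cor:finite}. The small $R$-linear
categories form an $\infty$-category $\Cat_R$, and large ones are treated by
enlarging the universe.

We write $\hom(X,Y)$ for the $R$-module of morphisms, and we call a morphism
$X\to Y$ a \emph{generator} if the corresponding map $R\to\hom(X,Y)$ is an
equivalence. For a small $\infty$-category $Z$ we put $\D^Z=\Fun(Z,\D)$ and denote
the classifying space by $|Z|$. A full subcategory of $Z$ is a \emph{sieve} if it
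contains the source of every morphism whose target it contains. Right Kan
extension from a sieve, and left Kan extension from its complement, are given by
extension by zero.

\begin{construction}
Let $R[Z]$ be the $R$-linear category of compact objects in $\Mod^{Z^\op}$. As a
thick subcategory it is generated by the objects $E_z=R\otimes\Map(-,z)$, and
$R$-linear functors $R[Z]\to\D$ are the same as functors $Z\to\D$. This universal
property gives an equivalence
\[
  R[Z]^\op\simeq R[Z^\op]\subset\Mod^Z,\qquad X\longmapsto X^\vee=\hom(X,E_{-}),
\]
which is natural in $Z$; we denote its inverse by $(-)^\vee$ as well. The
construction $R[-]$ preserves fully faithful functors and adjunctions.
\end{construction}

\begin{construction}
Let $F\colon B^\op\to\Cat_\infty$ be a diagram.
\begin{enumerate}
\item Let $\LL^+(F)$ be the $\infty$-category of sections of the cartesian
fibration classified by $F$. An object consists of objects $x_b\in F(b)$ and
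coherent morphisms $x_b\to F(\alpha)x_c$ for $\alpha\colon b\to c$.
\item Let $\LL^-(F)$ be the $\infty$-category of sections of the cocartesian
fibration classified by $F$. An object consists of objects $y_b\in F(b)$ and
coherent morphisms $F(\alpha)y_c\to y_b$.
\end{enumerate}
For $f\colon B\to\Cat_\infty$, let $\Gamma(f)\to B$ and $\chi(f)\to B^\op$ be the
cocartesian and the cartesian fibration classified by $f$. By Section~7 in
\cite{GHN17} there are natural equivalences
\begin{align}
  \LL^+(F)&\simeq\Nat(B_{-/},F), & \LL^-(F)&\simeq\Nat((B_{-/})^\op,F),
  \label{eq:lim}\\
  \Gamma(f)&\simeq B_{-/}\otimes_Bf, & \chi(f)&\simeq(B_{-/})^\op\otimes_Bf,
  \label{eq:colim}
\end{align}
where $\Nat$ is the end of the functor categories and $\otimes_B$ is the coend of
the cartesian products. In particular,
\begin{equation}\label{eq:rep}
  \D^{\Gamma(f)}\simeq\LL^+(\D^{f(-)})\qquad\text{and}\qquad
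  \D^{\chi(f)}\simeq\LL^-(\D^{f(-)}).
\end{equation}
\end{construction}

\begin{definition}
The \emph{weight} of $B$ is the diagram $W\colon B^\op\to\Cat_R$ given by
$W(b)=R[B_{b/}]$. A \emph{duality} on $B$ is an equivalence $\Phi\colon W\to W^\op$
in $\Fun(B^\op,\Cat_R)$, where $W^\op(b)=W(b)^\op$. Its \emph{transpose} is the
duality $\Phi^t=(\Phi^\op)^{-1}$.
\end{definition}

\begin{lemma}\label{lem:reflect}
A duality $\Phi$ on $B$ induces mutually inverse $R$-linear equivalences
\[
  \rho^+\colon\LL^+(F)\rightleftarrows\LL^-(F)\colon\rho^-
\]
which are natural in $F\colon B^\op\to\Cat_R$.
\end{lemma}
\begin{proof}
By \eqref{eq:lim}, the two sides are the categories of $R$-linear natural
transformations $W\to F$ and $W^\op\to F$. Let $\rho^+$ and $\rho^-$ be
precomposition with $\Phi^\op$ and $\Phi^t$, respectively.
\end{proof}

We identify $W^\op(b)$ with the category of compact objects in $\Mod^{B_{b/}}$. For
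$\alpha\colon b\to c$, the functor $W^\op(\alpha)$ is then the left Kan extension
$\alpha_!$ along $B_{c/}\simeq(B_{b/})_{\alpha/}\to B_{b/}$; we write $\alpha^*$ for
restriction. Since we extend along a left fibration,
\begin{equation}\label{eq:kan}
  (\alpha_!M)(\beta)\simeq\colim_{\gamma\in\Map(\alpha,\beta)}M(\gamma).
\end{equation}
Here $\Map(\alpha,\beta)$ is formed in $B_{b/}$, so its points are morphisms
$\gamma$ with an equivalence $\gamma\alpha\simeq\beta$.

\begin{remark}\label{rem:sections}
Let $\mathcal{E}\to B$ be the cartesian fibration classified by $W^\op$. By
\eqref{eq:lim}, morphisms $\Phi\colon W\to W^\op$ correspond to sections $\sigma$ of
$\mathcal{E}$. A section consists of compact objects $\sigma_b\in\Mod^{B_{b/}}$ and
coherent morphisms $\sigma_\alpha\colon\sigma_b\to\alpha_!\sigma_c$. The
corresponding functor $\Phi_b$ sends $E_\alpha$ to $\alpha_!\sigma_c$, and it sends a
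morphism $\gamma\colon\alpha\to\gamma\alpha$ to $\alpha_!\sigma_\gamma$.
\end{remark}

\section{Reflection functors over an arbitrary base}
\label{sec:main}

\subsection{The main theorem}

\begin{construction}\label{const:mu}
Suppose that every morphism of $B$ which has a left inverse is invertible. This
holds, for instance, if every endomorphism is invertible. A composite is then
invertible only if both factors are, so the invertible morphisms form a
contractible sieve in $B_{b/}$. Let $B^{>}_{b/}$ be its complement, and let
$\delta_b\in\Mod^{B_{b/}}$ have value $R$ on the sieve and $0$ on $B^>_{b/}$. The
constant diagram $R$ is corepresented by $\id_b$, and the fibre of $R\to\delta_b$ is
left Kan extended from $B^>_{b/}$. Hence
\begin{equation}\label{eq:delta}
  \hom(\delta_b,M)\simeq\fib\Bigl(M(\id_b)\to\lim_{B^>_{b/}}M\Bigr).
\end{equation}
For $\alpha\colon b\to c$, formula \eqref{eq:kan} gives
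\begin{equation}\label{eq:iso}
  (\alpha_!\delta_c)(\beta)\simeq R\otimes\Iso(\alpha,\beta),
\end{equation}
where $\Iso\subset\Map$ is the space of invertible morphisms. The \emph{M\"obius
module} of $\alpha$ is
\[
  \mu(\alpha)=\hom(\delta_b,\alpha_!\delta_c).
\]
For $\gamma\colon c\to d$, applying $\alpha_!$ and composing defines a product
$\mu(\gamma)\otimes\mu(\alpha)\to\mu(\gamma\alpha)$.
\end{construction}

\begin{definition}
We say that $B$ is \emph{locally Poincar\'e} over $R$ if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Every endomorphism in $B$ is invertible, and every slice $B_{b/}$ has finitely
many isomorphism classes of objects.
\item Every $\delta_b$ is compact and every $\mu(\alpha)$ is invertible.
\item The products $\mu(\gamma)\otimes\mu(\alpha)\to\mu(\gamma\alpha)$ are
equivalences.
\end{enumerate}
\end{definition}

The next lemma computes $\mu$ and explains the terminology. Assume (P1) and let
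$\alpha\colon b\to c$ be non-invertible. Let $X_\alpha\subset B_{b/}$ be the full
subcategory of objects isomorphic to $\alpha$; it is a connected space. Let
$I(\alpha)\subset(B_{b/})_{/\alpha}$ be the full subcategory of factorisations of
$\alpha$ into two non-invertible morphisms. Let $\partial X_\alpha\to X_\alpha$ be the
map of spaces classified by $\alpha'\mapsto|I(\alpha')|$.

\begin{lemma}\label{lem:pair}
Let $\Lambda=R\otimes\Map(\alpha,-)$ be the free local system on $X_\alpha$. Then
\[
  \mu(\alpha)\simeq\Sigma^{-1}\fib\Bigl(\lim_{X_\alpha}\Lambda\to
  \lim_{\partial X_\alpha}\Lambda\Bigr).
\]
In particular, if $B_{b/}$ is a poset, then
$\mu(\alpha)\simeq\Sigma^{-2}\widetilde{C}^*(|I(\alpha)|;R)$, where
$\widetilde{C}^*$ denotes reduced cochains and the empty space counts as $S^{-1}$.
\end{lemma}
\begin{proof}
Put $X=X_\alpha$. Let $A\subset B^>_{b/}$ be the sieve of objects which map to
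$\alpha$, let $i\colon X\to A$ be the inclusion, and put $A^\circ=A\setminus X$. By
\eqref{eq:iso}, the diagram $N=\alpha_!\delta_c$ equals $\Lambda$ on $X$ and vanishes
elsewhere. Thus $\mu(\alpha)\simeq\Sigma^{-1}\lim_AN$ by \eqref{eq:delta}. The
cofibre of $N|_A\to i_*\Lambda$ is the extension by zero of the restriction of
$i_*\Lambda$ to the sieve $A^\circ$. Therefore
\[
  \lim_AN\simeq\fib\Bigl(\lim_X\Lambda\to
  \lim_{x\in A^\circ}\lim_{X_{x/}}\Lambda\Bigr).
\]
The last term is the limit of $\Lambda$ over the space
$\colim_{x\in(A^\circ)^\op}X_{x/}$. The fibre of this space over $\alpha'\in X$ is
$\colim_x\Map(x,\alpha')\simeq|I(\alpha')|$, naturally in $\alpha'$.
\end{proof}

\begin{remark}
Thus $\Sigma\mu(\alpha)$ is the relative form, for the pair
$(X_\alpha,\partial X_\alpha)$, of Klein's dualising spectrum \cite{Kle01}, whose
invertibility expresses Poincar\'e duality. If $B$ has no non-trivial
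automorphisms, then $X_\alpha$ is a component of $\Map(b,c)$ and $\partial X_\alpha$
is a space of broken morphisms. This is the pattern of a flow category in the
sense of Cohen, Jones and Segal \cite{CJS95}, and the orientations below play the
role of their framings. The proofs do not use this analogy. For posets the formula
for $\mu$ is well known, and it underlies the categorified M\"obius inversion of
\cite{AMR24}. See \cite{FL24} for ordinary categories, and \cite{BHKK25} for another
extension of Poincar\'e duality to $\infty$-categories.
\end{remark}

\begin{construction}\label{const:w}
Let $B$ be locally Poincar\'e. For invertible modules $L$ and $L'$, a morphism
$L\otimes\delta_b\to\alpha_!(L'\otimes\delta_c)$ is the same as a map
$L\to L'\otimes\mu(\alpha)$, and it is a generator precisely when this map is an
equivalence. By (P3), generators are closed under composition in $\mathcal{E}$. They
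therefore form a subcategory $\mathcal{O}\subset\mathcal{E}$ with objects
$(b,L\otimes\delta_b)$, where $L\in\Pic(R)$.

Since $\mu(\alpha)$ is invertible, the space of lifts of $\alpha$ to $\mathcal{O}$
with prescribed source is contractible, and so is the space of lifts with
prescribed target. Thus $\mathcal{O}\to B$ is both a left and a right fibration, and
so it is pulled back from $|B|$. The tensor action of $\Pic(R)$ on $W^\op$ induces an
action on $\mathcal{O}$ over $B$, and $L\mapsto L\otimes\delta_b$ identifies $\Pic(R)$
with the fibre over $b$. We obtain a principal $\Pic(R)$-bundle, classified by a map
\[
  w_R(B)\colon|B|\longrightarrow\mathrm{B}\Pic(R).
\]
An \emph{orientation} of $B$ is a section $\sigma$ of $\mathcal{O}\to B$; we write
$\sigma_b=L_b\otimes\delta_b$. An orientation exists if and only if $w_R(B)$ is
null-homotopic.
\end{construction}

The following result extends the main theorem in \cite{DJW21} to the largest
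possible class of bases. All equivalences in it are $R$-linear.

\begin{theorem}\label{thm:main}
For a small $\infty$-category $B$ and a non-zero commutative ring spectrum $R$, the
following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f\colon B\to\Cat_\infty$ there exists some equivalence
$\Mod^{\Gamma(f)}\simeq\Mod^{\chi(f)}$.
\item There are equivalences $\D^{\Gamma(f)}\simeq\D^{\chi(f)}$, natural in
$f\colon B\to\Cat_\infty$ and in the $R$-linear category $\D$.
\item There are equivalences $\LL^+(F)\simeq\LL^-(F)$, natural in
$F\colon B^\op\to\Cat_R$.
\item $B$ is locally Poincar\'e over $R$ and $w_R(B)$ is null-homotopic.
\end{enumerate}
If $B$ is an ordinary category, it suffices in \textup{(a)} to consider diagrams of
ordinary categories. Every orientation of $B$ determines mutually inverse
equivalences $\rho^\pm$ as in \textup{(c)}, with
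\begin{equation}\label{eq:formula}
\begin{aligned}
  (\rho^+x)_b&\simeq L_b^{-1}\otimes
    \fib\Bigl(x_b\to\lim_{\alpha\colon b\to c}F(\alpha)x_c\Bigr),\\
  (\rho^-y)_b&\simeq L_b\otimes
    \cofib\Bigl(\colim_{\alpha\colon b\to c}F(\alpha)y_c\to y_b\Bigr),
\end{aligned}
\end{equation}
where $\alpha$ ranges over $B^>_{b/}$ and its opposite, respectively.
\end{theorem}

\subsection{Proof of the main theorem}

We first show that dualities are the same as orientations.

\begin{proposition}\label{prop:suff}
Let $B$ be locally Poincar\'e and let $\sigma$ be an orientation. The corresponding
morphism $\Phi\colon W\to W^\op$ is a duality.
\end{proposition}
\begin{proof}
Fix $b$, and let $\alpha\colon b\to c$ and $\beta\colon b\to d$ be objects of
$B_{b/}$. For $\gamma\in\Map(\alpha,\beta)$ we have $\alpha_!\gamma_!\simeq\beta_!$. By
adjunction we obtain a morphism
\begin{equation}\label{eq:mackey}
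  \colim_{\gamma\in\Map(\alpha,\beta)}\gamma_!\delta_d\longrightarrow
  \alpha^*\beta_!\delta_d .
\end{equation}
By \eqref{eq:iso}, its value at $\varepsilon\in B_{c/}$ is obtained by applying
$R\otimes-$ to the map
\[
  \colim_{\gamma\in\Map(\alpha,\beta)}\Iso(\gamma,\varepsilon)\longrightarrow
  \Iso(\beta,\varepsilon\alpha).
\]
This map is an equivalence, because an isomorphism $\beta\to\varepsilon\alpha$ has a
contractible space of lifts with target $\varepsilon$ along the left fibration
$B_{c/}\to B_{b/}$. So \eqref{eq:mackey} is an equivalence.

By Remark~\ref{rem:sections}, the effect of $\Phi_b$ on $\hom(E_\alpha,E_\beta)$ is the
composite
\[
  \colim_{\gamma}R\xrightarrow{\ \sigma_\gamma\ }
  \colim_{\gamma}\hom(\sigma_c,\gamma_!\sigma_d)\longrightarrow
  \hom(\sigma_c,\alpha^*\beta_!\sigma_d)\simeq
  \hom(\alpha_!\sigma_c,\beta_!\sigma_d).
\]
The first map is an equivalence since each $\sigma_\gamma$ is a generator. The second
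is an equivalence by \eqref{eq:mackey} and the compactness of $\sigma_c$. Hence
$\Phi_b$ is fully faithful.

Let $M\in\Mod^{B_{b/}}$ be non-zero. By (P1), the isomorphism classes of $B_{b/}$ form
a finite poset. Choose $\alpha\colon b\to c$ maximal with $M(\alpha)\neq0$. Then
$\alpha^*M$ vanishes on $B^>_{c/}$, and \eqref{eq:delta} gives
$\hom(\alpha_!\sigma_c,M)\simeq L_c^{-1}\otimes M(\alpha)\neq0$. Thus the objects
$\Phi_b(E_\alpha)$ are compact generators of $\Mod^{B_{b/}}$, and so they generate
$W^\op(b)$ as a thick subcategory. As $W(b)$ is idempotent complete, $\Phi_b$ is
essentially surjective.
\end{proof}

In the converse nothing is assumed about $B$.

\begin{proposition}\label{prop:nec}
Let $\Phi$ be a duality on $B$. Then $B$ is locally Poincar\'e, and the section
$\sigma$ corresponding to $\Phi$ is an orientation.
\end{proposition}
\begin{proof}
\emph{Step 1: the support of $\sigma_b$.} Let $\tau$ be the section corresponding to
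$\Phi^t$. For $\alpha,\beta\in B_{b/}$ we have
\[
  (\Phi_bE_\beta)(\alpha)\simeq\hom(E_\alpha^\vee,\Phi_bE_\beta)\simeq
  \hom(\Phi_b^{-1}(E_\alpha^\vee),E_\beta)\simeq(\Phi^t_bE_\alpha)(\beta).
\]
Taking $\beta=\id_b$ and $\alpha\colon b\to c$, and using \eqref{eq:kan}, we find
\begin{equation}\label{eq:symmetry}
  \sigma_b(\alpha)\simeq(\alpha_!\tau_c)(\id_b)\simeq
  \colim_{\gamma\in\Map(\alpha,\id_b)}\tau_c(\gamma).
\end{equation}
The same holds with $\sigma$ and $\tau$ exchanged. Suppose that
$\sigma_b(\alpha)\neq0$. Then $\alpha$ has a left inverse $\gamma$ with
$\tau_c(\gamma)\neq0$. By the exchanged formula, $\gamma$ has a left inverse as well.
So $\gamma$ is invertible, and hence so is $\alpha$.

Since $\hom(\sigma_b,\sigma_b)\simeq\hom(E_{\id_b},E_{\id_b})\simeq R$ is non-zero, it
follows that $L_b=\sigma_b(\id_b)$ is non-zero. If $\alpha\colon b\to c$ is any morphism
with a left inverse, then $\id_b$ is a retract of $\alpha$ in $B_{b/}$. Then
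$\sigma_b(\alpha)\neq0$, so $\alpha$ is invertible. Thus Construction~\ref{const:mu}
applies, and $\sigma_b\simeq L_b\otimes\delta_b$.

\emph{Step 2: conditions \textup{(P2)} and \textup{(P3)}.} Evaluation at $\id_b$ has
the fully faithful, colimit-preserving right adjoint $-\otimes\delta_b$, so it
preserves compact objects. Hence $L_b$ is perfect, and the unit map
$R\to\hom(L_b,L_b)\simeq\hom(L_b,R)\otimes L_b$ is an equivalence. So $L_b$ is
invertible and $\delta_b$ is compact.

The morphism $E_{\id_b}\to E_\alpha$ is a generator, because $\id_b$ is initial in
$B_{b/}$. Therefore its image $\sigma_\alpha$ is a generator. This says that the
corresponding map $L_b\to L_c\otimes\mu(\alpha)$ is an equivalence, which proves (P2).
For $\gamma\colon c\to d$, the generator
$\sigma_{\gamma\alpha}\simeq\alpha_!\sigma_\gamma\circ\sigma_\alpha$ corresponds to the
composite
\[
  L_b\xrightarrow{\simeq}L_c\otimes\mu(\alpha)\xrightarrow{\simeq}
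  L_d\otimes\mu(\gamma)\otimes\mu(\alpha)\longrightarrow L_d\otimes\mu(\gamma\alpha).
\]
This composite is an equivalence, which proves (P3).

\emph{Step 3: condition \textup{(P1)}.} Consider the diagrams $M\in\Mod^{B_{b/}}$ with
the following two properties:
\begin{itemize}
\item $M$ vanishes outside finitely many isomorphism classes;
\item for some $n$, every composite of $n$ non-invertible morphisms of $B_{b/}$ acts
as zero on $\pi_*M$.
\end{itemize}
These diagrams form a thick subcategory, since in an extension one may add the two
values of $n$. It contains $\Phi_b(E_\alpha)=\alpha_!\sigma_c$. Indeed, this diagram is
supported on the class of $\alpha$ by \eqref{eq:iso}, and by \eqref{eq:kan} the action
of a non-invertible morphism $\varepsilon$ factors through
$\colim_\gamma\sigma_c(\varepsilon\gamma)=0$.

Since $\Phi_b$ is an equivalence, this thick subcategory contains all compact
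objects, and in particular the constant diagram $R=E_{\id_b}^\vee$. As $R\neq0$, we
conclude that $B_{b/}$ has finitely many isomorphism classes, and that its chains of
non-invertible morphisms have bounded length. A non-invertible endomorphism $e$ of
$b$ would give an infinite such chain $\id_b\to e\to e^2\to\cdots$. This proves (P1),
and $\sigma$ is an orientation by Step~2.
\end{proof}

It remains to extract a duality from equivalences which need not be natural. We
encode the weight in a single Grothendieck construction, and mark its fibres by
Kronecker quivers of distinct infinite cardinalities.

\begin{proposition}\label{prop:rigid}
There is a diagram $f\colon B\to\Cat_\infty$ with the following property: if
$\Mod^{\Gamma(f)}$ and $\Mod^{\chi(f)}$ are $R$-linearly equivalent, then $B$ admits a
duality. If $B$ is an ordinary category, then $f$ takes values in ordinary
categories.
\end{proposition}
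\begin{proof}
\emph{Step 1: the diagram.} Every small $\infty$-category is a localisation of a
poset, see Tag~02MD in \cite{Ker}. Choose a poset $J$ and a localisation
$q\colon J\to B^\op$. Define $v,\bar v\colon J\to\Cat_\infty$ by $v(j)=B_{q(j)/}$ and
$\bar v(j)=v(j)^\op$. Restriction along $q$ is fully faithful on functor categories,
so it suffices to produce an equivalence $R[v]\simeq R[\bar v]$ in $\Fun(J,\Cat_R)$.

Put $C=R[\Gamma(v)]$ and $\bar C=R[\Gamma(\bar v)]$. Write $\|X,Y\|$ for the
cardinality of $\bigoplus_n\pi_n\hom(X,Y)$. Choose an infinite cardinal $\lambda$
which bounds $\|X,Y\|$ for all $X,Y$ in $C$ and for all $X,Y$ in $\bar C$. Choose
pairwise distinct cardinals $\kappa_j>\lambda$ for $j\in J$. Let $\tilde J$ be the
category obtained from $J$ by freely adjoining, for every $j$, an object $j'$ and
$\kappa_j$ arrows $j'\to j$. Let $p\colon\tilde J\to J$ be the retraction which sends
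the new arrows to identities. Define
\[
  f(b)=\Gamma\bigl(\tilde J\ni i\longmapsto\Map_B(qp(i),b)\bigr).
\]
This is an ordinary category if $B$ is. By \eqref{eq:colim}, interchange of coends
and the Yoneda lemma,
\[
  \Gamma(f)\simeq\tilde J_{-/}\otimes_{\tilde J}
  \bigl(B_{-/}\otimes_B\Map_B(qp(-),-)\bigr)\simeq\Gamma(vp),
\]
and in the same way $\chi(f)\simeq\Gamma(\bar vp)$. Passing to compact objects and to
opposites, an equivalence as in the statement gives an $R$-linear equivalence
between $T=R[\Gamma(vp)]$ and $\bar T=R[\Gamma(\bar vp)]$.

\emph{Step 2: recognising the fibres.} The category $C$ is a thick subcategory of
$T$. The fibres over $j$ and $j'$ give thick subcategories $V_j\subset C$ and
$V_j'\subset T$, both copies of $R[v(j)]$. Write $a'\in V_j'$ for the copy of
$a\in V_j$. The $V'_j$ are mutually orthogonal, and $\hom(C,V_j')=0$. The new arrows
induce natural equivalences
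\begin{equation}\label{eq:marker}
  \hom(a',c)\simeq\bigoplus_{\kappa_j}\hom(a,c)\qquad(a\in V_j,\ c\in C),
\end{equation}
as one checks on the generators $E_z$. In particular $\|a',c\|=\kappa_j$ whenever
$\hom(a,c)\neq0$.

Let $U\subset T$ be the thick subcategory of finite sums of objects of the $V'_j$. The
semi-orthogonal thick subcategories $C$ and $U$ generate $T$. Hence every $Y\in T$
lies in a cofibre sequence $c\to Y\to u$ with $c\in C$ and $u\in U$. We now describe
these subcategories intrinsically.
\begin{enumerate}[label=(\roman*)]
\item \emph{$U$ consists of the $Y$ such that $\|X,Y\|\leq\lambda$ for all $X\in T$.}
These objects form a thick subcategory containing $U$, so it suffices to see that no
non-zero $c\in C$ is among them. Since the $V_j$ generate $C$, we have
$\hom(a,c)\neq0$ for some $j$ and some $a\in V_j$. Then $\|a',c\|>\lambda$.
\item \emph{$C$ consists of the $Y$ such that $\hom(Y,U)=0$.} Indeed, for such an
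object the map $Y\to u$ vanishes, so $Y$ is a retract of $c$.
\item \emph{$V'_j$ consists of the objects of $U$ all of whose non-zero direct
summands $u$ satisfy $\sup_{c\in C}\|u,c\|=\kappa_j$.} Indeed, for
$u=\bigoplus_ia_i'$ with $a_i\in V_i$, this supremum is the largest $\kappa_i$ with
$a_i\neq0$.
\item \emph{$V_j$ consists of the $c\in C$ such that $\pi_0\hom(c,-)$ is a retract of
$\pi_0\hom(u,-)$ for some $u\in V_j'$, as functors on the homotopy category of $C$.}
Objects of $V_j$ have this property by \eqref{eq:marker}. Conversely, let $u=a'$. By
the Yoneda lemma, a map from $\pi_0\hom(c,-)$ to
$\bigoplus_{\kappa_j}\pi_0\hom(a,-)$ factors through a finite subsum. So $c$ is a
retract of a finite sum of copies of $a$.
\end{enumerate}
The same descriptions hold in $\bar T$, with the same cardinals. Therefore our
equivalence restricts to an equivalence $C\simeq\bar C$ which maps each $V_j$ onto
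the corresponding subcategory $\bar V_j$.

\emph{Step 3: recovering the diagram.} Let $C_j\subset C$ be the thick subcategory
generated by the $V_i$ with $i\leq j$, so that $C_j=R[\Gamma(v|_{J_{\leq j}})]$.
Cocartesian transport defines functors $\Gamma(v|_{J_{\leq j}})\to v(j)$. They are
natural in $j$, and each is left adjoint to the inclusion of the fibre. They induce a
morphism $C_\bullet\to R[v]$ in $\Fun(J,\Cat_R)$ whose component at $j$ is left
adjoint to $V_j\subset C_j$. This component is thus the Verdier quotient by its
kernel
\[
  N_j=\{X\in C_j\mid\hom(X,V_j)=0\}.
\]
Hence $R[v]$ is the cofibre of $N_\bullet\to C_\bullet$ in $\Fun(J,\Cat_R)$. Both
$N_\bullet$ and $C_\bullet$ are diagrams of full subcategories of $C$ and inclusions,
and they are defined in terms of the $V_i$ alone. The equivalence of Step~2 therefore
identifies them with their counterparts in $\bar C$. Taking cofibres gives
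$R[v]\simeq R[\bar v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:suff} and Lemma~\ref{lem:reflect} show that (d) implies (c). By
\eqref{eq:rep}, (c) implies (b), which clearly implies (a).
Propositions~\ref{prop:rigid} and~\ref{prop:nec} show that (a) implies (d), and they
also give the claim about ordinary categories.

It remains to prove \eqref{eq:formula}. Let $u\colon R[Z]\to\D$ be $R$-linear and let
$d\in\D$. For compact $K\in\Mod^Z$, the Yoneda lemma gives a natural equivalence
\[
  \hom(d,u(K^\vee))\simeq\hom\bigl(K,\hom(d,uE_-)\bigr).
\]
Apply this to the functor $u\colon W(b)\to F(b)$ determined by $x$, for which
$uE_\alpha=F(\alpha)x_c$. Taking $K=\fib(R\to\delta_b)$ shows that the limit in
\eqref{eq:formula} exists and equals $u(K^\vee)$. Since
$(\rho^+x)_b=u(\sigma_b^\vee)=L_b^{-1}\otimes u(\delta_b^\vee)$, the first formula
follows. The second follows dually, because the orientation corresponding to
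$\Phi^t$ has the same modules $L_b$, by \eqref{eq:symmetry} with $\alpha=\id_b$.
\end{proof}

\begin{remark}
By Propositions~\ref{prop:suff} and~\ref{prop:nec}, the space of dualities on $B$ is
either empty or a torsor under $\Map(|B|,\Pic(R))$. Note also that the test diagram of
Proposition~\ref{prop:rigid} consists of infinite categories even when $B$ is finite.
We do not know whether finite categories suffice in (a) in that case.
\end{remark}

\subsection{Applications}

We first treat stable $\infty$-categories which are not idempotent complete. Call an
object of $\Sp^Z$ \emph{finite} if it lies in the smallest stable subcategory
containing the objects $E_z^\vee$.

\begin{corollary}\label{cor:finite}
There are equivalences $\LL^+(F)\simeq\LL^-(F)$, natural in all $B^\op$-shaped
diagrams $F$ of stable $\infty$-categories and exact functors, if and only if $B$
satisfies the conditions of Theorem~\ref{thm:main} over $\Sph$ and every $\delta_b$ is
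finite.
\end{corollary}
\begin{proof}
Let $W_0(b)\subset W(b)$ be the stable subcategory generated by the $E_\alpha$; it is
the free stable $\infty$-category on $B_{b/}$. By \eqref{eq:lim} and the Yoneda lemma,
natural equivalences exist if and only if $W_0\simeq W_0^\op$, that is, if and only if
some duality restricts to such an equivalence. By Proposition~\ref{prop:nec}, every
duality sends $E_\alpha$ to a shift of $\alpha_!\delta_c$. So it maps $W_0$ into
$W_0^\op$ precisely when all $\delta_b$ are finite. Applying this to both $\Phi$ and
$\Phi^t$ proves the claim.
\end{proof}

Call an ordinary category \emph{right cancellative} if all its morphisms are
epimorphisms. Posets and free categories on quivers are examples. The slices
$B_{b/}$ are then equivalent to posets, and $I(\alpha)$ is the open interval
$(\id_b,\alpha)$. We call a finite poset \emph{$k$-spherical} if its order complex has
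the $k$-homology of a sphere of the same dimension; this includes the empty poset.

\begin{proposition}\label{prop:cancel}
Let $B$ be right cancellative, let $R$ be $\Sph$, $\ZZ$ or a field, and put $k=\pi_0R$.
Then $B$ is locally Poincar\'e over $R$ if and only if all the posets $B_{b/}$ are
finite and $I(\alpha)$ is $k$-spherical for every non-invertible $\alpha$. For $R=\Sph$,
every $\delta_b$ is then finite.
\end{proposition}
\begin{proof}
Finiteness of the slices is part of (P1), so assume it. If $e$ is an endomorphism of
$b$, then two distinct powers of $e$ are isomorphic in $B_{b/}$. By cancellation $e$ has
a left inverse, and so it is invertible. Thus (P1) holds. On a finite poset, the
diagram with value $R$ at one element and $0$ elsewhere lies in the stable subcategory
generated by the corepresentables, by descending induction. So $\delta_b$ is compact,
and it is finite if $R=\Sph$.

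By Lemma~\ref{lem:pair}, $\mu(\alpha)$ is invertible if and only if $I(\alpha)$ has the
$k$-homology of a sphere of some dimension $d(\alpha)$, and then
$\mu(\alpha)\simeq\Sigma^{-d(\alpha)-2}R$. If (P3) holds as well, then $d+2$ is additive
under composition, and it equals $1$ when $I(\alpha)$ is empty. So $d(\alpha)+2$ is the
length of every maximal chain from $\id_b$ to $\alpha$, and $I(\alpha)$ is
$k$-spherical.

Conversely, let all $I(\alpha)$ be $k$-spherical. Only (P3) remains to be checked. After
base change to every $\mathbb{F}_p$ if necessary, we may assume that $R$ is a field. The
products in question are then Yoneda products between the simple representations
$S_x$ of the poset $B_{b/}$. The normalised bar complex computing $\Ext^*(S_x,S_z)$ has
the chains $x=x_0<\dots<x_n=z$ as a basis in degree $n$, and the product is
concatenation up to sign.

All open intervals of $B_{b/}$ are of the form $I(\gamma)$, so they have reduced
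homology only in their top dimension. They are therefore Cohen--Macaulay. Hence all
maximal chains from $x$ to $z$ have the same length, and any two are linked by moves
which change one element, see Section~11 in \cite{Bjo95}. An interval of length two has
exactly two interior elements, so such a move changes the class of the chain by the
factor $-1$. The maximal chains span the one-dimensional space $\Ext^*(S_x,S_z)$, so
each of them is a basis. A concatenation of maximal chains is maximal, and (P3)
follows.
\end{proof}

The next result recovers the main theorem in \cite{DJW21} and shows that, among
quivers, bipartiteness is necessary.

\begin{corollary}
The free category on a quiver $Q$ satisfies the conditions of Theorem~\ref{thm:main} if
and only if $Q$ has no path of length two and every vertex is the source of finitely
many arrows. In this case $(*)$ holds for every stable $\infty$-category $\D$.
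\end{corollary}
\begin{proof}
The finiteness condition is forced by (P1). For a path $\alpha$ of length two,
$I(\alpha)$ is a point, so that $\mu(\alpha)=0$. Conversely, under the stated conditions
the slices are finite, (P3) is trivial, and $\mu(\alpha)\simeq\Sigma^{-1}R$ for every
arrow. We obtain an orientation with $L_b=\Sigma^{-1}R$ if $b$ is the source of an arrow
and $L_b=R$ otherwise. The last claim follows from Corollary~\ref{cor:finite}.
\end{proof}

For this orientation, \eqref{eq:formula} replaces $x_b$ at each source by the cofibre of
$x_b\to\bigoplus_\alpha F(\alpha)x_c$, as in \cite{DJW21}.

\begin{example}
Let $B=\{0\to1\to2\}$ and let $f$ be the diagram $\{0\}\subset\{0\to1\}\to\mathrm{pt}$.
Then $\Gamma(f)$ is a quiver of type $A_4$, whereas $\chi(f)$ is a quiver of type $D_4$.
\end{example}

Now let $B$ be a poset. Extension by zero identifies each $\Mod^{B_{b/}}$ with a full
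subcategory of $\Mod^B$. An orientation is therefore a functor $\sigma\colon B\to\Mod^B$
with $\sigma_b=L_b\otimes\delta_b$ which sends all morphisms to generators. Extension by
zero from a convex subposet is fully faithful, so orientations restrict to convex
subposets. Over a field the classification is purely combinatorial.

\begin{corollary}
A poset $B$ satisfies the conditions of Theorem~\ref{thm:main} over a field $k$ if and
only if
\begin{enumerate}
\item every $B_{\geq b}$ is finite and every open interval is $k$-spherical;
\item there is a function $r\colon B\to\ZZ$ with $r(y)=r(x)+1$ whenever $y$ covers $x$; and
\item the covering relations admit labels $e(x,y)\in k^\times$ such that
\[
  e(x,y)\,e(y,z)=-e(x,y')\,e(y',z)
\]
for every interval $\{x<y,y'<z\}$ of length two.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:cancel} we may assume the first condition. Write
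$\sigma_x=\Sigma^{r(x)}\delta_x$. Generators $\sigma_x\to\sigma_y$ exist for all $x\leq y$
precisely when $r$ is as in the second condition. The mapping spaces between the
$\sigma_x$ are then discrete, so an orientation is a choice of generators which is
closed under composition. For a covering relation, a generator is a multiple
$e(x,y)\in k^\times$ of the class of the chain $x<y$. By the proof of
Proposition~\ref{prop:cancel}, composites along maximal chains are generators, and they
are independent of the chain precisely when the third condition holds.
\end{proof}

Labellings of this kind with values $\pm1$ are the balanced colourings studied in
\cite{Cha19}. Over the sphere spectrum we obtain the following families.

\begin{corollary}
The equivalence $(*)$ holds, naturally in $f$ and in the stable $\infty$-category $\D$,
for each of the following bases $B$:
\begin{enumerate}
\item $\Delta_{\mathrm{inj}}^\op$, and the opposite of the category of finite sets and
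injections;
\item the opposite of the face poset of any regular CW complex;
\item any finite poset $P$ all of whose subposets $P_{<p}$ are Gorenstein* over $\ZZ$, for
example a cube or the face poset of a finite regular CW complex;
\item any convex subposet of a poset in the previous two items.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Proposition~\ref{prop:cancel}, Corollary~\ref{cor:finite}, and the fact that
$w_\Sph(B)$ is null-homotopic if $|B|$ is contractible. In the first item the slices are
finite with Boolean intervals. The classifying spaces are contractible, by
Lemma~6.5.3.7 in \cite{Lur09} and by the existence of a terminal object, respectively.
In the second item, adjoin the empty cell as a greatest element. The open intervals are
then triangulated spheres or links of simplices in such spheres, so they are
$\ZZ$-spherical. In the third item, adjoin a least element; the hypothesis says that all
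open intervals of the resulting poset are $\ZZ$-spherical. Finally, restrict the
orientations to convex subposets.
\end{proof}

For constant $f$ with value a point, the third item gives back an equivalence
$\Sp^P\simeq\Sp^{P^\op}$ for the posets of Theorem~A in \cite{Aok23}.

\begin{example}
Let $M$ be a closed smooth $n$-manifold. Let $B$ have two objects $0$ and $1$, with
$\Map(0,1)=M$ and no other non-identity morphisms. A diagram $f$ is a family of functors
$X\to Y$ parametrised by $M$. The slice $B_{0/}$ is the cone $M^\triangleleft$, so
$\delta_0$ is finite. By \eqref{eq:delta}, the local system $m\mapsto\Sigma\mu(m)$ is the
dualising spectrum of $M$, which is its Spivak fibration $\Sph^{-TM}$ \cite{Kle01}.
Hence $B$ is locally Poincar\'e over $\Sph$, and an orientation amounts to an
identification of this local system with a constant one. Thus $(*)$ holds for all $f$
and $\D$ if and only if the Spivak fibration of $M$ is trivial, for example if $M$ is
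stably parallelisable. The Kronecker quivers are the case $n=0$.
\end{example}

We finish by showing that the global obstruction is not detected by ordinary
homological algebra.

\begin{proposition}\label{prop:cp2}
There is a finite poset $P$ which is locally Poincar\'e over $\Sph$ and over $\ZZ$, such
that $w_\ZZ(P)$ is null-homotopic but $w_\Sph(P)$ is not.
\end{proposition}
\begin{proof}
Let $K$ be the poset of non-empty simplices of a PL triangulation of $\CP^2$. Let $P$ be
obtained from $K\times\{0<1\}$ by adjoining elements $s$ and $t$, the only new relations
being
\[
  s<(x,1)\quad\text{and}\quad(x,0)<t\qquad(x\in K).
\]
The open interval between $(x,0)$ and $t$ is the face poset of the link of $x$, which is
a sphere. All other closed intervals are Boolean. So $P$ is locally Poincar\'e by
Proposition~\ref{prop:cancel}. The space $|P|$ is the suspension of $\CP^2$, which is
$2$-connected. Since $\mathrm{B}\Pic(\ZZ)$ is $2$-truncated, $w_\ZZ(P)$ is null-homotopic.

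Suppose that $\sigma\colon P\to\Sp^P$ is an orientation over $\Sph$. By
Proposition~\ref{prop:suff}, $\hom(\sigma_p,\sigma_{p'})\simeq\Sph\otimes\Map(p,p')$ via
$\sigma$ when $p\leq p'$. Otherwise both sides vanish, by \eqref{eq:delta}. For $N\in\Sp^K$,
write $N_i\in\Sp^P$ for its extension by zero from $K\times\{i\}$, and let
$\underline{\Sph}\in\Sp^K$ be the constant diagram. Put
$A_i=\lim_{x\in K}\sigma_{(x,i)}$. This limit is finite, so
\begin{equation}\label{eq:A}
  \hom(A_i,\sigma_p)\simeq\Sph\otimes\colim_{x\in K^\op}\Map((x,i),p).
\end{equation}

Let $\mathcal{A}$ be the thick subcategory generated by the $\delta_{(y,1)}$. For $i=1$
and $p=(y,1)$ the colimit in \eqref{eq:A} is contractible. It follows that
$\sigma_s\to A_1$ induces an equivalence on morphisms into any object of $\mathcal{A}$. So
does the connecting map $\delta_s\to\Sigma\underline{\Sph}_1$, since its fibre is
corepresented by $s$. Both targets lie in $\mathcal{A}$, and $\sigma_s$ is a shift of
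$\delta_s$. Therefore $A_1$ is a shift of $\underline{\Sph}_1$.

For $N\in\Sp^K$, the pullback of $N$ to $K\times\{0<1\}$ is an extension of $N_0$ by $N_1$,
and it is right orthogonal to every $M_0$ with $M\in\Sp^K$. So the natural map
$\Sigma^{-1}N_0\to N_1$ induces an equivalence on $\hom(M_0,-)$. Write
$\sigma_{(x,1)}=(N^x)_1$. The generator $\sigma_{(x,0)}\to\sigma_{(x,1)}$ then lifts, naturally
in $x$, to a generator $\sigma_{(x,0)}\to\Sigma^{-1}(N^x)_0$. Both objects are shifts of
$\delta_{(x,0)}$, so the lift is an equivalence. Taking limits, $A_0$ is a shift of
$\underline{\Sph}_0$.

On the convex subposet $(K\times\{0\})\cup\{t\}$, the constant diagram is an extension of
$\underline{\Sph}_0$ by $\delta_t$. It is right Kan extended from $t$, so it is right
orthogonal to $\underline{\Sph}_0$. Hence
$\hom(\underline{\Sph}_0,\delta_t)\simeq\Sigma^{-1}\lim_K\underline{\Sph}$, and
$\hom(A_0,\sigma_t)$ is a shift of the Spanier--Whitehead dual of $\Sigma^\infty_+\CP^2$. By
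\eqref{eq:A} it is also equivalent to $\Sigma^\infty_+\CP^2$. This is impossible:
$\mathrm{Sq}^2$ vanishes on the bottom mod~$2$ cohomology class of $\Sigma^\infty_+\CP^2$,
but not on the bottom class of its dual.
\end{proof}

\begin{corollary}
There are ordinary small categories $Z$ and $Z'$ such that $\D^Z\simeq\D^{Z'}$ naturally in
the $\ZZ$-linear category $\D$, in particular for the derived $\infty$-category of every
ring, while $\Sp^Z$ and $\Sp^{Z'}$ are not equivalent.
\end{corollary}
\begin{proof}
Let $P$ be as in Proposition~\ref{prop:cp2}. By Theorem~\ref{thm:main} over $\Sph$, there is
a $P$-shaped diagram $f$ of ordinary categories with
$\Sp^{\Gamma(f)}\not\simeq\Sp^{\chi(f)}$. Put $Z=\Gamma(f)$ and $Z'=\chi(f)$, and apply
Theorem~\ref{thm:main} over $\ZZ$.
\end{proof}

\end{document}
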